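\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\MM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Art Gallery Problem is $\ER$-hard to Approximate\\ in Monotone Orthogonal Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the art gallery problem is $\ER$-complete for simple polygons that are both orthogonal and $x$-monotone, whether the guards must see the whole polygon or only its walls. Moreover, there is a constant $\varepsilon>0$ such that approximating the number of guards in these polygons within a factor $1+\varepsilon$ is $\ER$-hard.

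Both variants were known to be $\ER$-complete for general simple polygons [Abrahamsen, Adamaszek, and Miltzow, JACM 2022; Stade, SoCG 2025], and Stade raised the orthogonal case. To our knowledge, $\ER$-hardness of approximation is new even for general polygons, and NP-hardness of approximation is new for monotone polygons. Guarding a whole monotone polygon admits a constant-factor approximation algorithm, so for that variant only the value of the constant can be improved.

Our galleries are rows of rectangular rooms with rectangular notches in their floors and ceilings. Every gadget is verified by a short calculation with slopes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Art gallery problem}

Two points of a closed simple polygon $P$ \emph{see} each other if the segment joining them lies in $P$. Klee's art gallery problem (see \cite{ORourke}) asks, given $P$ and an integer $k$, for $k$ points of $P$, the \emph{guards}, that together see all of $P$.

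Two restricted classes of galleries have received particular attention. A polygon is \emph{orthogonal} if its edges are parallel to the axes. It is \emph{$x$-monotone} if its intersection with every vertical line is connected. Abrahamsen, Adamaszek and Miltzow \cite{Irrational} found a monotone polygon, and also an orthogonal polygon, with integer vertices in which every optimal solution uses irrational coordinates. So neither restriction makes the problem discrete in any obvious way.

\subsection{The complexity class $\ER$}

The class $\ER$ contains the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP and is contained in PSPACE \cite{Canny}. See \cite{Compendium} for a survey.

Stade \cite{StadePCP} recently proved a PCP theorem for $\ER$. It makes it possible to show that a problem is $\ER$-hard to \emph{approximate}, which rules out even a nondeterministic polynomial-time approximation scheme unless $\mathrm{NP}=\ER$. Dorfer, Hahn, Kirn, Miltzow and Vogtenhuber \cite{Dorfer} used it to obtain such results for collinearity constraints and partial order types.

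\subsection{Art gallery variants}

We call the problem above the \emph{point-point} variant. In the \emph{point-boundary} variant the guards may still stand anywhere in $P$, but they only have to see $\partial P$. For simple polygons, Abrahamsen, Adamaszek and Miltzow \cite{AAM} proved that the first variant is $\ER$-complete, and Stade \cite{StadePB} proved the same for the second. The conclusion of \cite{StadePB} suggests that orthogonal polygons might be $\ER$-hard to guard as well. If the guards must stand on the boundary and only have to see the boundary, the problem is in NP \cite{StadeBB}.

Table~\ref{tab:known} lists the earlier lower bounds. On the algorithmic side, Krohn and Nilsson \cite{KNApprox} gave a polynomial-time constant-factor approximation algorithm for the point-point variant in monotone polygons. If the upper or lower chain of a monotone polygon is a single edge, an optimal solution can be found in linear time \cite{Daescu}.

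\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Simple polygons & Earlier lower bounds & This paper\\
\hline
All & $\ER$-hard \cite{AAM}, APX-hard \cite{ESW} & $\ER$-hard to approximate\\
Orthogonal & NP-hard \cite{SH} & $\ER$-hard to approximate\\
Monotone & NP-hard \cite{KNHard} & $\ER$-hard to approximate\\
Monotone and orthogonal & none that we know of & $\ER$-hard to approximate\\
\hline
\end{tabular}
\caption{The point-point variant. Our results also hold for the point-boundary variant.}
\label{tab:known}
\end{table}

\subsection{Our results}

Our first theorem settles the orthogonal case and the monotone case together.

\begin{theorem}\label{thm:exact}
The point-boundary and point-point variants of the art gallery problem are $\ER$-complete for simple polygons that are orthogonal and $x$-monotone.
\end{theorem}

The second shows that the hardness survives when a constant fraction of extra guards is allowed.

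\begin{theorem}\label{thm:gap}
There is a constant $\varepsilon>0$ for which the following promise problem is $\ER$-hard. Given an integer $k$ and a simple orthogonal $x$-monotone polygon $P$ with integer vertices, distinguish between these cases:
\begin{enumerate}
\item[(a)] some $k$ guards see all of $P$;
\item[(b)] no set of at most $(1+\varepsilon)k$ guards sees all of $\partial P$.
\end{enumerate}
\end{theorem}

In particular, neither variant has a polynomial-time approximation scheme in monotone polygons unless $\mathrm{P}=\ER$. By \cite{KNApprox}, a constant factor is the right order of inapproximability for the point-point variant. Both theorems come from one reduction. Theorem~\ref{thm:gap} uses the PCP theorem of \cite{StadePCP}, while Theorem~\ref{thm:exact} does not.

Several ingredients come from earlier work. As in \cite{Irrational,AAM,StadePB}, pockets force guards onto lines, and two guards that share a wall segment create an inequality. As in \cite{StadePB}, a guard with two degrees of freedom creates a constraint on three variables. Scaling a system into a tiny range is a technique from \cite{Packing,MS}, and the need for both convex and concave constraints is studied in \cite{MS}. Limiting what an extra guard can see is also the principle behind the APX-hardness proof in \cite{ESW}.

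There are two main new ideas. A monotone polygon has no overhangs with which to hide a pocket from the wrong guards. We instead let the heights of the rooms decrease geometrically. This allows arbitrary connections, while each point sees the critical walls of only a few rooms. Also, rectangular notches distort the values that they transmit. The distortions are fractional linear maps, and we build a gadget that can realize any such map fixing $0$ and increasing there, so they can be cancelled exactly.

Section~\ref{sec:networks} reduces ETR-INV to a problem about networks. Section~\ref{sec:arranging} lays out the gallery and confines the guards. Section~\ref{sec:links} adds the notches that connect pairs of guards. Section~\ref{sec:gadgets} verifies the gadgets and proves the theorems.

\section{ETR-INV and networks}\label{sec:networks}

\begin{definition}[\cite{AAM}]
An instance $\Phi$ of ETR-INV has variables $\xi_1,\dots,\xi_n$ and $m\ge1$ constraints, each of the form
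\[\xi_i=1,\qquad \xi_i+\xi_j=\xi_l,\qquad\text{or}\qquad \xi_i\xi_j=1.\]
We write $\unsat(\Phi)$ for the least number of constraints violated by an assignment with values in $[\frac12,2]$.
\end{definition}

\begin{theorem}[Abrahamsen, Adamaszek and Miltzow \cite{AAM}]\label{thm:inv}
Deciding whether $\unsat(\Phi)=0$ is $\ER$-complete.
\end{theorem}

\begin{theorem}[Stade {\cite[Theorem 2]{StadePCP}}]\label{thm:pcp}
There is a constant $\varepsilon_0>0$ such that it is $\ER$-hard to distinguish $\unsat(\Phi)=0$ from $\unsat(\Phi)\ge\varepsilon_0m$.
\end{theorem}

Our gallery will simulate the following kind of system.

\begin{definition}
A \emph{network} has vertices of two types, \emph{splitters} and \emph{multipliers}. Each vertex has three \emph{ports}, numbered $0,1,2$. An \emph{edge} goes from one port to another, and each port is used by at most one edge. Every edge has a \emph{weight} $\omega\in\{\frac12,1,2\}$, and some edges of weight $1$ are \emph{strict}.

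A \emph{state} gives each port $p$ a positive real \emph{load} $L_p$. The loads of a splitter must have the form $(L_0,L_1,L_2)=(A,1/A,1/A)$, and those of a multiplier must satisfy $L_0L_1L_2=1$. An edge from $p$ to $q$ is \emph{satisfied} if
\begin{equation}\label{eq:edge}
1+\omega(L_p-1)\le 1/L_q,
\end{equation}
with strict inequality if the edge is strict.

The network is \emph{bipartite} if its vertices are divided into \emph{sources} and \emph{sinks}, every edge goes from a source to a sink, and every sink is a splitter.
\end{definition}

For an ordinary edge of weight $1$, condition \eqref{eq:edge} is just $L_pL_q\le1$. All constants hidden in $O(\cdot)$ below are absolute.

\begin{lemma}\label{lem:network}
From $\Phi$ we can compute in polynomial time a bipartite network with $O(m)$ vertices and the following properties.
\begin{enumerate}
\item[(a)] Suppose $\unsat(\Phi)=0$. For every $\delta>0$ below an absolute constant, some state satisfies all edges, has all loads equal to $1+O(\delta)$, and has load $1/(1+\delta)$ at both ends of every strict edge.
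\item[(b)] If some state violates $t\ge 0$ edges, then $\unsat(\Phi)\le Kt$ for an absolute constant $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: basic constraints.} In this proof capital letters $A,B,\dots$ denote positive variables, and the matching lower-case letter denotes the variable minus $1$. The \emph{basic constraints} are
\[AB\le C,\qquad AB\ge C,\qquad \omega a\le b\quad(\omega\in\{\tfrac12,1,2\}),\qquad a>0.\]
They express $AB=C$ and $b=\omega a$. They also express $a+b=c$: take new variables $U,V,W$ with
\[UB=A,\qquad v=u/2,\qquad BV=W,\qquad w=c/2,\]
and note that $BV=(A+B)/2=1+(a+b)/2$.

For each constraint of $\Phi$ we make a \emph{block} of $O(1)$ basic constraints. The block has its own copy of a variable $D$, and its own copy of a variable $A_i$ for each $\xi_i$ in the constraint. The ratio $a_i/d$ represents $\xi_i$. The block contains $d>0$ and the range constraints $d/2\le a_i$ and $a_i/2\le d$. For $\xi_i=1$ it also contains $a_i=d$, and for $\xi_i+\xi_j=\xi_l$ it contains $a_i+a_j=a_l$. For $\xi_i\xi_j=1$ it contains
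\[E=A_iA_j,\qquad F=D\cdot D,\qquad e+d+d=f+a_i+a_j,\]
with new variables for the partial sums. These equations say that $a_ia_j=d^2$.

\emph{Step 2: joining the copies.} We use the expander replacement of Papadimitriou and Yannakakis \cite{PY}. For every $\nu$ one can construct in polynomial time a multigraph on $\nu$ vertices, of degree $O(1)$, in which at least $|S|$ edges leave each set $S$ of at most $\nu/2$ vertices (see also \cite{Dinur}). Put such a graph on the copies of each of $D,A_1,\dots,A_n$, and require adjacent copies to be equal. There are now $O(m)$ basic constraints, and each variable occurs in $O(1)$ of them.

A solution of $\Phi$ gives a solution of this system with $d=\delta$ and $a_i=\delta\xi_i$, in which every variable is $1+O(\delta)$. Conversely, suppose an assignment violates $t$ basic constraints. For each of $D,A_1,\dots,A_n$, choose a most common value among its copies. Any other value is taken by at most half of the copies, so by expansion at most $2t$ copies in total differ from the chosen values. Thus all but $3t$ blocks are satisfied and use only chosen values. Put $\xi_i=a_i/d$ if $\xi_i$ occurs in such a block, and $\xi_i=1$ otherwise. This shows that $\unsat(\Phi)\le3t$.

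\emph{Step 3: the network.} For each variable $A$, create a splitter and interpret the load of its port $0$ as the value of $A$. Call port $0$ an \emph{$A$-port} and the other two \emph{$A^{-1}$-ports}. Suppose we join an unused port $p$ to port $0$ of a new splitter by an edge of weight $1$. This edge is satisfied exactly when the two other loads of the new splitter are at least $L_p$. We regard these two ports as being of the same kind as $p$.

In this way a tree of $O(1)$ splitters supplies as many ports of both kinds as we need. When its edges are satisfied, every $A^{\pm1}$-port has load at least $A^{\pm1}$. For any value of $A$, equality can be attained at all ports at once. Now represent the basic constraints as follows.
\begin{itemize}
\item For $\omega a\le b$, add an edge of weight $\omega$ from an $A$-port to a $B^{-1}$-port.
\item For $a>0$, add a strict edge between two $A^{-1}$-ports.
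\item For $AB\le C$, join the three ports of a new multiplier to an $A$-port, a $B$-port and a $C^{-1}$-port by edges of weight $1$. For $AB\ge C$, use ports of the opposite kinds.
\end{itemize}
If the edges for a constraint and the trees of its variables are satisfied, then the constraint holds. For a multiplier this follows by multiplying the three inequalities. So a state violating $t$ edges gives an assignment violating $O(t)$ basic constraints. Conversely, a solution gives a state satisfying every edge: the multiplier for $AB\le C$ receives the loads $1/A$, $1/B$ and $AB$, and the one for $AB\ge C$ receives their reciprocals.

\emph{Step 4: making it bipartite.} Replace each edge from $p$ to $q$ by a new splitter and two edges. The first goes from $p$ to port $0$ and inherits the weight and strictness of the old edge. The second goes from $q$ to port $1$ and is an ordinary edge of weight $1$. Together they imply the old inequality. Conversely, the old inequality implies both if we give port $0$ the load $L_q$. The old vertices are the sources and the new ones are the sinks. Both (a) and (b) follow.
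\end{proof}

\section{Arranging the art gallery}\label{sec:arranging}

Fix the network from Lemma~\ref{lem:network}. All decimal numbers below are exact.

\subsection{Constraint notches}

The gallery consists of rectangular \emph{rooms} with smaller rectangles attached. Each room has coordinates $(X,Y)$ in which its floor is at $Y=0$ and its ceiling is at $Y=1$.

A \emph{floor notch} is a rectangle $[b,b']\times[-\tau,0]$ attached to the floor. Its \emph{mouth} is its top side, its \emph{back wall} is its bottom side, and its \emph{capacity} is $c=(b'-b)/\tau$. We specify a notch by the interval $[b,b']$ and either the depth $\tau$ or the capacity. For a point $g=(X,Y)$ with $X\notin[b,b']$ and $Y>0$, the \emph{run} of $g$ at the notch is
\[s(g)=\frac{\operatorname{dist}(X,[b,b'])}{Y}.\]
\emph{Ceiling notches} are defined by reflection, with $1-Y$ in place of $Y$. Mouths on the same wall will be pairwise disjoint.

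\begin{lemma}\label{lem:notch}
Consider a notch of capacity $c$, and points of the gallery with $X\notin[b,b']$.
\begin{enumerate}
\item[(a)] If $g$ sees a point of the back wall, then $s(g)$ is defined and $s(g)\le c$.
\item[(b)] Suppose finitely many such points together see the back wall. Then among those that see part of it there are $g$ on the left and $g'$ on the right with $s(g)+s(g')\le c$.
\item[(c)] Suppose $g$ on the left and $g'$ on the right both see the whole mouth, and $s(g)+s(g')\le c$. Then they see the whole notch.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a floor notch and a point $(\xi,-\eta)$ in it with $\eta>0$. A sight line from $g$ to this point must enter through the mouth, so $Y>0$. The segment crosses $Y=0$ inside the mouth exactly when
\[\xi\ge b+\eta s(g)\quad\text{($g$ on the left)},\qquad \xi\le b'-\eta s(g)\quad\text{($g$ on the right)}.\]
This condition is necessary for $g$ to see the point, and it is sufficient if $g$ sees the whole mouth. Taking $\eta=\tau$ gives (a). In (c) we have $b+\eta s(g)\le b'-\eta s(g')$ for all $\eta\le\tau$, so every point is seen.

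For (b), the left end of the back wall can only be seen from the right, and vice versa. Among the points that see part of the wall, let $g$ and $g'$ have the smallest runs on their sides. If $s(g)+s(g')>c$, the wall contains a point with $b'-\tau s(g')<\xi<b+\tau s(g)$, and this point is not seen.
\end{proof}

\subsection{Schematic of the art gallery}

There is one room for each vertex and one for each edge of the network. Number them $1,\dots,R$ with the vertex rooms first, and put $\theta=1/(1000R)$. In the global coordinates $(x,y)$, room $r$ is the rectangle
\[[10^4(r-1),\,10^4r]\times[-\theta^r/2,\,\theta^r/2].\]
Its own coordinates, which we use on the whole plane, are
\[X=x-10^4(r-1),\qquad Y=\tfrac12+y/\theta^r.\]
Runs and capacities are always measured in the coordinates of the room to which the notch is attached. All mouths will lie in the range $1000\le X\le2010$.

The gallery $P$ is the union of the rooms and the notches; see Figure~\ref{fig:schematic}. A vertical line that meets $P$ does so in one segment, which crosses the $x$-axis. Thus $P$ is simple, orthogonal and $x$-monotone. A point of $P$ \emph{belongs to} room $r$ if $0\le X<10^4$ in the coordinates of that room. The right wall of the last room belongs to the last room.

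\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick,fill=gray!12]
(0,-1.8)--(1.6,-1.8)--(1.6,-2.1)--(1.8,-2.1)--(1.8,-1.8)--(2.2,-1.8)--(2.2,-2.1)--(2.4,-2.1)--(2.4,-1.8)--(4,-1.8)--(4,-1)--(5.1,-1)--(5.1,-1.25)--(5.3,-1.25)--(5.3,-1)--(7,-1)--(7,-0.3)--(9,-0.3)--(9,-0.42)--(9.8,-0.42)--(9.8,-0.3)--(10.8,-0.3)--(10.8,-0.5)--(11,-0.5)--(11,-0.3)--(12,-0.3)--(12,0.3)--(11,0.3)--(11,0.5)--(10.8,0.5)--(10.8,0.3)--(9.8,0.3)--(9.8,0.42)--(9,0.42)--(9,0.3)--(7,0.3)--(7,1)--(5.3,1)--(5.3,1.25)--(5.1,1.25)--(5.1,1)--(4,1)--(4,1.8)--(2.4,1.8)--(2.4,2.1)--(2.2,2.1)--(2.2,1.8)--(1.8,1.8)--(1.8,2.1)--(1.6,2.1)--(1.6,1.8)--(0,1.8)--cycle;
\draw[dotted] (0,0)--(12,0);
\draw[blue] (2,1.1)--(9.6,-0.42)--(10.4,0.06);
\draw[red] (5.5,-0.4)--(9.6,0.42)--(11.4,-0.06);
\fill (2,1.1) circle (1.6pt);
\fill (5.5,-0.4) circle (1.6pt);
\fill (10.4,0.06) circle (1.6pt);
\fill (11.4,-0.06) circle (1.6pt);
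\node at (2,-2.45) {\small source};
\node at (5.5,-1.6) {\small sink};
\node at (9.6,-0.9) {\small edge};
\end{tikzpicture}
\caption{Three rooms, not to scale and with most notches and guards omitted. An edge room communicates with the room of its source through a floor notch, and with the room of its sink through a ceiling notch.}
\label{fig:schematic}
\end{figure}

A vertex room has three \emph{slots} for guards and an edge room has nine. Slot $i$ is at $X=2000+i$. Let $k$ be the total number of slots, so $k=O(m)$. Slot $2$ of a multiplier and slot $6$ of an edge room are \emph{free}, and all other slots are \emph{rails}. In a vertex room, slots $2,1,3$ are the \emph{terminals} of ports $0,1,2$ respectively.

Each slot has a \emph{base point} $(2000+i,h)$, near which its guard will stand.
\begin{itemize}
\item In an edge room, $h=0.55$ for slot $1$, $h=0.45$ for slot $9$, and $h=0.5$ otherwise.
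\item The terminal of an unused port has $h=0.5$.
\item Suppose room $r$ represents an edge from $p$ to $q$. In the coordinates of room $r$, the base point of the terminal of $p$ lies on the line $Y=(1000-X)/1500$. That of the terminal of $q$ lies on the line $1-Y=(1000-X)/1500$.
\end{itemize}
For each $r$, define the interval
\[J_r=[\theta^r/20,\ 10R\theta^r].\]

\begin{lemma}\label{lem:heights}
The intervals $J_r$ are pairwise disjoint, and every base point has $h\in[0.45,0.55]$. If room $r$ represents an edge from $p$ to $q$, then the base point of the terminal of $p$ has $y$ in the interior of $J_r$, and no other base point in a room before $r$ has $y\in J_r$. The same holds for $q$ and $-J_r$.
\end{lemma}

\begin{proof}
Disjointness follows from $10R\theta=\frac1{100}<\frac1{20}$. In the coordinates of room $r$, the terminal of $p$ has $-10^4(R-1)\le X<-7000$. Hence $5<Y-\frac12<10R$, and $y$ is in the interior of $J_r$. Since the terminal is in an earlier room, it has $|h-\frac12|\le10R\theta=0.01$. The terminal of $q$ is symmetric.

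Every other base point in a room before $r$ either has $y=0$, or is a terminal for another edge room $l$, or is slot $1$ or $9$ of an edge room $l<r$. In the last two cases $|y|\in J_l$.
\end{proof}

\begin{lemma}\label{lem:local}
If a notch has capacity less than $3$ and its mouth lies in $2000\le X\le2010$, then every point that sees part of its back wall belongs to its room.
\end{lemma}

\begin{proof}
A sight line from another room meets $X=0$ or $X=10^4$ at a point with $0\le Y\le1$. That point sees part of the back wall but cannot have run below $2000$, contradicting Lemma~\ref{lem:notch}(a).
\end{proof}

\subsection{Creating guard regions}\label{sec:regions}

Let $0<\rho<0.01$ be a parameter, to be fixed later. A guard is \emph{in position} for a slot if both of its coordinates in the room of the slot are within $\rho$ of the base point and, when the slot is a rail, it lies on the vertical line through the base point.

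Put $\sigma=\rho^2/12$ and $w=\sigma/200$. The \emph{strip} of a slot at $X=X_0$ is the part of $P$ with $|X-X_0|\le\sigma$. We add two kinds of notches.

\paragraph{Shafts.} A rail gets a floor notch on $[X_0-w,X_0]$ and a ceiling notch on $[X_0,X_0+w]$. A free slot gets a floor notch on $[X_0-w,X_0+w]$. These \emph{shafts} all have depth $0.01$.

\paragraph{Clamps.} We \emph{clamp} the pairs of slots $(1,2)$ and $(2,3)$ in each vertex room, and the pairs $(1,2)$, $(3,4)$, $(5,6)$, $(6,7)$ and $(8,9)$ in each edge room. Every slot is in a clamped pair. If a clamped pair has base points $(X_0,h)$ and $(X_0+1,h')$, we add
\begin{itemize}
\item a floor notch on $[X_0+h^2,\ X_0+1-h'^2]$ with capacity $h+h'+\rho^2$;
\item a ceiling notch on $[X_0+(1-h)^2,\ X_0+1-(1-h')^2]$ with capacity $2-h-h'+\rho^2$.
\end{itemize}
Both mouths lie in $(X_0+0.2,X_0+0.8)$. The remaining notches, added in Section~\ref{sec:links}, avoid this range. We will take $\rho$ smaller than the horizontal distance from any slot to any of their mouths.

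Given a finite set $G$ of guards, call a room \emph{clean} if the number of guards belonging to it equals its number of slots.

\begin{lemma}\label{lem:confine}
Suppose $G$ sees $\partial P$. Then every strip contains a guard. In a clean room, there is one guard in position for each slot.
\end{lemma}

\begin{proof}
Consider the boundary point $(X_0,-0.01)$ of the floor shaft of a slot. Every point that sees it lies in the cone from it through the mouth of the shaft. Up to height $1.01$ this cone stays within $102w<\sigma$ of $X_0$. The only notches that meet the strip are the slot's own shafts, so points of the strip have $-0.01\le Y\le1.01$, and no sight line in the cone goes higher. Hence the strip contains a guard.

In a clean room each strip contains exactly one guard. For a rail, this guard must see both $(X_0,-0.01)$ and, by symmetry, $(X_0,1.01)$. The first point forces $X\le X_0$ and the second forces $X\ge X_0$.

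Now take a clamped pair in a clean room, with guards at heights $Y$ and $Y'$. Both of its notches have capacity at most $1.11$. Any other guard in the room has run at least $(1.2-\sigma)/1.01>1.11$ if its run is defined. By Lemmas~\ref{lem:notch}(a) and~\ref{lem:local}, only the two guards of the pair can see parts of the back walls. Lemma~\ref{lem:notch}(b) now gives $0<Y,Y'<1$ and
\begin{align*}
\frac{h^2-\sigma}{Y}+\frac{h'^2-\sigma}{Y'}&\le h+h'+\rho^2,\\
\frac{(1-h)^2-\sigma}{1-Y}+\frac{(1-h')^2-\sigma}{1-Y'}&\le 2-h-h'+\rho^2.
\end{align*}
Each numerator is at least $0.2$, so each denominator is at least $\frac16$. Add the two inequalities and use
\[\frac{h^2}{Y}+\frac{(1-h)^2}{1-Y}=1+\frac{(Y-h)^2}{Y(1-Y)}\ge1+4(Y-h)^2.\]
This gives $4(Y-h)^2+4(Y'-h')^2\le2\rho^2+24\sigma=4\rho^2$, so both guards are in position.
\end{proof}

\begin{lemma}\label{lem:easy}
If there is a guard in position for each slot, and each is sufficiently close to its base point, then the guards see all rooms, shafts and clamp notches.
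\end{lemma}

\begin{proof}
Each room is convex and contains a guard. A guard whose $X$-coordinate lies in the mouth interval of a shaft sees the whole shaft, because the two lie in a common rectangle inside $P$. At each clamp notch, the runs of the two base points add up to $\rho^2$ less than the capacity. So Lemma~\ref{lem:notch}(c) applies near the base points.
\end{proof}

\paragraph{Small parameters.} Whenever we ask for a quantity to be sufficiently small, we are asking that polynomially many strict inequalities, valid at the base points, remain valid nearby. Each inequality involves a rational function of bounded degree in a bounded number of variables. Its coefficients are rationals with polynomially many bits, and its denominator is nonzero at the base points. Such requirements are met by a number $2^{-\mathrm{poly}}$, which can be written down in polynomial time.

\section{Construction of the links}\label{sec:links}

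A \emph{link} is a notch together with two slots, one on each side of it. Its capacity is the sum of the runs of their base points. If the guard of one of these slots is in position, its \emph{excess} at the link is its run minus the run of its base point. The purpose of a link is to enforce
\begin{equation}\label{eq:link}
e+e'\le0,
\end{equation}
where $e$ and $e'$ are the two excesses.

\subsection{Short links}

A \emph{short link} joins consecutive slots of one room, at $X_0$ and $X_0+1$. A \emph{standard} short link has its mouth on $[X_0+0.01,X_0+0.02]$. A \emph{tunable} short link with parameter $\lambda>0$ has its mouth on
\[\Big[X_0+\frac{\lambda}{2+2\lambda},\ X_0+1-\frac1{2+2\lambda}\Big].\]

In a vertex room, each of the ports $1$ and $2$ that is used gets a standard link between slot $2$ and its terminal. These links are on the ceiling for a source and on the floor for a sink. Each edge room gets the links in Table~\ref{tab:edge}. Its positive parameters $\lambda_1,\lambda_2,\lambda_3$ are chosen in Lemma~\ref{lem:wire}.

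\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}
\hline
Slots & Wall & Mouth\\
\hline
$1,2$ & ceiling & standard\\
$2,3$ & floor & tunable, parameter $\lambda_1$\\
$3,4$ & ceiling & standard\\
$4,5$ & floor & tunable, parameter $\lambda_2$\\
$5,6$ & ceiling & $[2006-0.05,\ 2006-0.02]$\\
$6,7$ & floor & $[2006+0.01,\ 2006+0.02]$\\
$6,7$ & floor & $[2006+0.03,\ 2006+0.08]$\\
$7,8$ & ceiling & tunable, parameter $\lambda_3$\\
$8,9$ & floor & standard\\
\hline
\end{tabular}
\caption{The short links in an edge room.}
\label{tab:edge}
\end{table}

No tunable link lies between a clamped pair, and every other short link lies within $0.08$ of a slot. So the mouths on each wall are disjoint. Every short link has capacity at most $1/0.45<3$, so Lemma~\ref{lem:local} applies to it.

\subsection{Long links}

The room of an edge from $p$ to $q$ has two \emph{long links}, both on the interval $[1000,1001]$. The one on the floor joins the terminal of $p$ to slot $1$. The one on the ceiling joins the terminal of $q$ to slot $9$. Their capacities are $1500+1000/0.55$ and $1500+1008/0.55$, both less than $3400$.

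\begin{lemma}\label{lem:cone}
Suppose a point of $P$ sees part of the back wall of the long floor link of room $r$. In the coordinates of room $r$, one of the following holds:
\begin{itemize}
\item the point belongs to room $r$;
\item $-1000<X<0$;
\item $X\le-1000$ and $y\in J_r$.
\end{itemize}
The same is true for the long ceiling link, with $-J_r$ in place of $J_r$. Consequently, each point of $P$ sees parts of the back walls of long links in at most two rooms other than its own.
\end{lemma}

\begin{proof}
A sight line from a later room would meet $X=10^4$ with $0\le Y\le1$. The run there is too large for Lemma~\ref{lem:notch}(a).

Suppose then that $X\le-1000$. Lemma~\ref{lem:notch}(a) gives $Y\ge2000/3400>0.55$. The sight line passes through a point $(\xi,0)$ with $\xi\ge1000$ and meets $X=0$ at height at most $1$. Therefore
\[Y\le\frac{\xi-X}{\xi}\le1-\frac{X}{1000}\le1+10(R-1).\]
These bounds give $y\in J_r$.

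For a given point, the second alternative can only hold for the room after its own. The third holds for at most one $r$, since the intervals $J_r$ are disjoint.
\end{proof}

\subsection{Verifying the links}

\begin{lemma}\label{lem:link}
For sufficiently small $\rho$, the following hold for every link.
\begin{enumerate}
\item[(a)] If its two guards are in position and satisfy \eqref{eq:link}, then they see the whole notch.
\item[(b)] Suppose $G$ sees $\partial P$, both slots of the link are in clean rooms, and no guard from an unclean room sees part of its back wall. Then its two guards satisfy \eqref{eq:link}.
\end{enumerate}
If the notch is deepened so that its capacity drops by $\gamma$, the same statements hold with $e+e'\le-\gamma$ in place of \eqref{eq:link}.
\end{lemma}

\begin{proof}
For (a), by Lemma~\ref{lem:notch}(c) we only need both guards to see the whole mouth. This is clear for a guard in the same room as the notch. Consider the terminal of a long floor link in room $r$; the ceiling case is symmetric. A segment from its base point to the mouth crosses $X=0$ at a height in $(0,1001/1500]$, so the part with $X\ge0$ lies in room $r$. The other part has $|y|\le10R\theta^r<\theta^{r-1}/2$, so it lies in the earlier rooms. There is room to spare in these bounds, so the same holds for a guard in position.

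For (b), every guard that sees part of the back wall is in position by Lemma~\ref{lem:confine}. By Lemma~\ref{lem:notch}(b), two such guards on opposite sides have runs adding up to at most the capacity. It is enough to show that each guard of the link has run no larger than any guard on its side that sees part of the wall.

For a short link, only guards in the same room matter. If a slot of the link is at distance $a<1$ from the mouth, every other slot on that side is at distance at least $a+1>2a$. Base heights lie in $[0.45,0.55]$, so the base point of the link's slot has strictly the smallest run. This remains true for guards in position.

For a long link in room $r$, the guards on the right that matter belong to room $r$, by Lemma~\ref{lem:cone}. The base point of the link's slot has run at most $1008/0.55<1833$, and all other base points of the room have run at least $2002$. A guard in position on the left has $X\le-1000$. If it sees part of the wall, Lemma~\ref{lem:cone} gives $y\in J_r$ for the floor link and $y\in-J_r$ for the ceiling link. By Lemma~\ref{lem:heights}, for small $\rho$ it must be the link's own guard.

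None of this changes when the capacity is lowered.
\end{proof}

\section{The constraint gadgets}\label{sec:gadgets}

Throughout this section guards are in position and $\rho$ is sufficiently small. For rational $\mu>0$ and $\kappa$, write
\[M_{\mu,\kappa}(z)=\frac{\mu z}{1-\kappa z}.\]
These maps form the group $\MM$ of fractional linear maps $f$ with rational coefficients, $f(0)=0$ and $f'(0)>0$. Composition is given by
\begin{equation}\label{eq:compose}
M_{\mu',\kappa'}\circ M_{\mu,\kappa}=M_{\mu\mu',\,\kappa+\mu\kappa'}.
\end{equation}
We only use these maps near $0$, where they are increasing.

Consider a guard on a rail. Its excess at any link is a fractional linear function of its height, with rational coefficients, and vanishes at the base point. The derivative is negative for a floor link and positive for a ceiling link. Therefore, if the guard has one link of each kind, with excesses $e$ and $\tilde e$ in either order, then
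\begin{equation}\label{eq:rail}
\tilde e=f(-e)\qquad\text{for some }f\in\MM.
\end{equation}

\subsection{Vertex gadgets}

The \emph{middle guard} of a vertex room is the guard of slot $2$. It has one link for each used port: a long link for port $0$, and a short link for each of the ports $1$ and $2$. Let $e_p$ be its excess at the link for port $p$.

\begin{lemma}\label{lem:vertex}
To each position of the middle guard we can associate three loads that are allowed for the vertex. For every used port $p$ there is a map $\Lambda_p\in\MM$ such that $L_p=1+\Lambda_p(e_p)$. Conversely, every allowed triple of loads sufficiently close to $(1,1,1)$ comes from a position of the middle guard. This position is a rational function of the loads, of bounded degree, and it is the base point when all loads are $1$.
\end{lemma}

\begin{proof}
For a splitter that is a source, let the guard have height $Y$ and base height $h$. Take the loads $(h/Y,Y/h,Y/h)$. The link for port $0$ is on the floor, so $e_0$ and $L_0$ both decrease with $Y$. The other links are on the ceiling, so their excesses and loads increase with $Y$. All of these are fractional linear in $Y$, which proves the claim. For a sink, replace $Y$ and $h$ by $1-Y$ and $1-h$.

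A multiplier is a source and uses all three ports. Use the coordinates of its room, shifted so that slot $2$ is at $X=0$. The left end of the mouth of its long link is a point $(X_*,Y_*)$ with $X_*>7000$ and $0<Y_*<\frac12$. For a guard at $(X,Y)$, put
\[s_0=\frac{X_*-X}{Y-Y_*},\qquad s_1=\frac{X+0.98}{1-Y},\qquad s_2=\frac{0.01-X}{1-Y}.\]
Then $s_1$ and $s_2$ are the runs for ports $1$ and $2$, and $s_0$ is a positive rational multiple of the run for port $0$. Let
\[k_1=\frac{X_*+0.98}{1-Y_*},\qquad k_2=\frac{X_*-0.01}{1-Y_*}.\]
Eliminating $X$ gives
\[(s_0-k_1)(Y-Y_*)=(k_1-s_1)(1-Y),\qquad (s_0-k_2)(Y-Y_*)=(k_2+s_2)(1-Y).\]
At the base point $s_1<3<k_1$, so the first equation gives $s_0>k_1>k_2>0$. Dividing the equations, we obtain
\begin{equation}\label{eq:ceva}
\frac{s_0-k_1}{s_0-k_2}\cdot\frac1{k_1-s_1}\cdot(k_2+s_2)=1.
\end{equation}
Each of the three factors is a fractional linear function of one $s_i$, and it is positive with positive derivative at the base point. Divide each factor by its value at the base point, and call the results $L_0,L_1,L_2$. These have the required form, and their product is $1$.

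Conversely, $L_1$ and $L_2$ determine $s_1$ and $s_2$. These determine the guard through $1-Y=0.99/(s_1+s_2)$ and $X=s_1(1-Y)-0.98$. By \eqref{eq:ceva}, the remaining load is $1/(L_1L_2)$.
\end{proof}

\subsection{Edge gadgets}

Let $g_1,\dots,g_9$ be the guards of an edge room. For a guard at height $Y$ with base height $\frac12$, define
\[\alpha=\frac1Y-2,\qquad\beta=\frac1{1-Y}-2.\]
Then $\beta=M_{1,1}(-\alpha)$ and $\alpha=M_{1,1}(-\beta)$. If the guard is on a rail at distance $a$ from the mouth of a short link, its excess is $a\alpha$ for a floor link and $a\beta$ for a ceiling link.

A chain of such guards can therefore only compose scalings with copies of $M_{1,1}$, and by \eqref{eq:compose} the resulting $\kappa$ is always positive. The free guard $g_6$ supplies the opposite sign.

\begin{lemma}\label{lem:corrector}
If the three links of $g_6$ satisfy \eqref{eq:link}, then
\[-\alpha_7\ge M_{1,-3}(\beta_5).\]
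If equality holds here, then $g_6$ can be placed so that all three links satisfy \eqref{eq:link} with equality. Its position is a rational function of $\alpha_7$, of bounded degree, and it is the base point when $\alpha_7=0$.
\end{lemma}

\begin{proof}
Shift $X$ so that slot $6$ is at $X=0$, and let $g_6=(X,Y)$. We use $\alpha=1/Y-2$ and $W=X/Y-0.02\alpha$ as coordinates for $g_6$. Both vanish at the base point. The excesses of $g_6$ at its two floor links and its ceiling link are
\begin{gather*}
\frac{0.01-X}{Y}-0.02=-W-0.01\alpha,\qquad
\frac{0.03-X}{Y}-0.06=-W+0.01\alpha,\\
\frac{X+0.02}{1-Y}-0.04=\frac{W}{1+\alpha}.
\end{gather*}
The excesses of the other guard at these links are $0.98\alpha_7$, $0.92\alpha_7$ and $0.95\beta_5$ respectively. So the three inequalities say
\[W\ge0.95\alpha_7+0.01\,|\alpha-3\alpha_7|\qquad\text{and}\qquad 0.95\beta_5+\frac W{1+\alpha}\le0.\]
For small $\rho$ we have $|\alpha_7|/(1+3\alpha_7)<0.01$, so the first of these gives
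\[W\ge0.95\alpha_7+\frac{0.95\alpha_7(\alpha-3\alpha_7)}{1+3\alpha_7}=\frac{0.95\alpha_7(1+\alpha)}{1+3\alpha_7}.\]
Hence $\beta_5\le-\alpha_7/(1+3\alpha_7)=M_{1,3}(-\alpha_7)$. This is the claim, since $M_{1,-3}$ is the inverse of $M_{1,3}$. In the case of equality, take $\alpha=3\alpha_7$ and $W=0.95\alpha_7$.
\end{proof}

The \emph{wire} of an edge from $p$ to $q$ is the following sequence of guards, together with the links between consecutive ones:
\begin{enumerate}
\item the middle guard of the source, followed by the guard of the terminal of $p$ if $p$ is not port $0$;
\item the guards $g_1,\dots,g_9$ of the edge room;
\item the guard of the terminal of $q$ if $q$ is not port $0$, followed by the middle guard of the sink.
\end{enumerate}
The guards other than the two middle guards are \emph{inner}. Every link lies on exactly one wire, and an inner guard lies on no other wire. Apart from $g_6$, every inner guard is on a rail and has floor links on one side and a ceiling link on the other.

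\begin{lemma}\label{lem:wire}
For each edge we can compute $\lambda_1,\lambda_2,\lambda_3>0$ and $T\in\MM$ in polynomial time so that the following hold.
\begin{enumerate}
\item[(a)] The quantity $T(e_p)+e_q$ has the same sign as $1+\omega(L_p-1)-1/L_q$.
\item[(b)] If all links of the wire satisfy \eqref{eq:link}, then $T(e_p)+e_q\le0$. The inequality is strict if it is strict for the last link.
\item[(c)] If $e_p$ is sufficiently small, the inner guards can be placed so that $e+e'=0$ at every link but the last, and $e+e'=T(e_p)+e_q$ at the last. Their positions are rational functions of $e_p$, of bounded degree, and they are the base points when $e_p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:vertex}, $1/L_q-1=\Gamma(-e_q)$ for some $\Gamma\in\MM$. Let $T=\Gamma^{-1}\circ(\omega\Lambda_p)$. Then
\[1+\omega(L_p-1)-1/L_q=\Gamma(T(e_p))-\Gamma(-e_q),\]
which proves (a).

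Now follow the wire from $p$ to $q$. Each link says that minus the excess of the later guard is at least the excess of the earlier guard. Each inner guard on a rail then applies a map from $\MM$, by \eqref{eq:rail}, and Lemma~\ref{lem:corrector} takes us past $g_6$. All the maps are increasing near $0$, so these inequalities can be composed. They can also all be made equalities, by placing the guards one after another. Thus (b) and (c) hold with some map $\widetilde T\in\MM$ in place of $T$. It remains to arrange that $\widetilde T=T$.

Write $\widetilde T=T''\circ S\circ T'$, where $T'$ takes $e_p$ to $\alpha_2$, the map $S$ takes $\alpha_2$ to $-\beta_8$, and $T''$ covers the rest of the wire. Neither $T'$ nor $T''$ depends on the $\lambda_i$.

In the variables $\alpha$ and $\beta$, a short link between rails at distances $a$ and $a'$ from its mouth is a scaling by $a/a'$. This ratio is $\lambda$ for a tunable link and $1/98$ for a standard link. So $S$ applies the following maps, in order from left to right:
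\[\lambda_1,\quad\underbrace{M_{1,1}}_{g_3},\quad\tfrac1{98},\quad\underbrace{M_{1,1}}_{g_4},\quad\lambda_2,\quad\underbrace{M_{1,1}}_{g_5},\quad\underbrace{M_{1,-3}}_{g_6},\quad\underbrace{M_{1,1}}_{g_7},\quad\lambda_3.\]
By \eqref{eq:compose}, $S=M_{\mu,\kappa}$ with
\[\mu=\frac{\lambda_1\lambda_2\lambda_3}{98},\qquad\kappa=\frac{\lambda_1(99-\lambda_2)}{98}.\]
Any prescribed $\mu>0$ and $\kappa$ are obtained from the positive parameters
\[\lambda_1=|\kappa|+1,\qquad\lambda_2=99-\frac{98\kappa}{\lambda_1},\qquad\lambda_3=\frac{98\mu}{\lambda_1\lambda_2}.\]
We choose them so that $S=(T'')^{-1}\circ T\circ(T')^{-1}$. This takes a bounded number of arithmetic operations on the coordinates of the base points and mouths, which have polynomially many bits.
\end{proof}

\subsection{Final verification}

\begin{lemma}\label{lem:final}
There is an absolute constant $K$ with the following property. From an instance $\Phi$ of ETR-INV with $m$ constraints, we can compute in polynomial time an integer $k\le Km$ and a simple orthogonal $x$-monotone polygon $P$ with integer vertices, such that:
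\begin{enumerate}
\item[(a)] if $\unsat(\Phi)=0$, then $k$ guards can see all of $P$;
\item[(b)] if a set of $k+t$ guards sees $\partial P$, then $t\ge0$ and $\unsat(\Phi)\le Kt$.
\end{enumerate}
\end{lemma}

\begin{proof}
We make our choices in the following order.
\begin{enumerate}
\item Build the network, the rooms, the base points and the links, with the parameters from Lemma~\ref{lem:wire}. None of these depends on $\rho$.
\item Choose a rational $\rho$ small enough for Sections~\ref{sec:arranging}--\ref{sec:gadgets}, and add the shafts and clamps.
\item Choose a rational $\delta>0$ that is small enough for the following purpose. For any state with the loads $1+O(\delta)$ of Lemma~\ref{lem:network}(a), the guards given by Lemmas~\ref{lem:vertex} and~\ref{lem:wire}(c) should be close enough to their base points for Lemma~\ref{lem:easy}.
\item For each strict edge, let $\gamma$ be the value of $-(T(e_p)+e_q)$ when $L_p=L_q=1/(1+\delta)$. This is a rational number, and it is positive by Lemma~\ref{lem:wire}(a). For small $\delta$ it is less than the capacity of the last link of the wire. Deepen that notch so that its capacity drops by $\gamma$.
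\end{enumerate}
The polygon has $O(m)$ vertices, each with polynomially many bits. Scaling by a common denominator makes them integers.

For (a), take the state from Lemma~\ref{lem:network}(a). Place the middle guards by Lemma~\ref{lem:vertex}, the inner guards by Lemma~\ref{lem:wire}(c), and any remaining guards at their base points. Every link satisfies \eqref{eq:link}, and every deepened link has $e+e'=-\gamma$. By Lemma~\ref{lem:link}(a) the notches of all links are seen, and by Lemma~\ref{lem:easy} so is the rest of $P$.

For (b), let $G$ be a set of $k+t$ guards that sees $\partial P$. By Lemma~\ref{lem:confine}, each room has at least as many guards as slots. Hence $t\ge0$, at most $t$ rooms are unclean, and at most $9t+t=10t$ guards belong to unclean rooms. Define a state using Lemma~\ref{lem:vertex} at the clean vertex rooms, and give all other ports load $1$.

Call an edge \emph{spoiled} if its own room or the room of one of its ends is unclean, or if a guard from an unclean room sees part of the back wall of one of its long links. The first reason applies to at most $3t$ edges. By Lemma~\ref{lem:cone}, the second applies to at most $20t$ further edges.

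If an edge is not spoiled, then Lemma~\ref{lem:link}(b) applies to every link of its wire; for the short links this uses Lemma~\ref{lem:local}. So these links satisfy \eqref{eq:link}, and the last one does so strictly if the edge is strict. By Lemma~\ref{lem:wire}, the edge is satisfied. The state therefore violates at most $23t$ edges, and Lemma~\ref{lem:network}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Both variants are in $\ER$ \cite{AAM,StadePB}. By Lemma~\ref{lem:final}, in either variant $k$ guards suffice if and only if $\unsat(\Phi)=0$. Hardness follows from Theorem~\ref{thm:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Lemma~\ref{lem:final} to an instance from Theorem~\ref{thm:pcp}. If $\unsat(\Phi)=0$, then $k$ guards see all of $P$. If $\unsat(\Phi)\ge\varepsilon_0m$ and $k+t$ guards see $\partial P$, then $t\ge\varepsilon_0m/K\ge\varepsilon_0k/K^2$. So we can take $\varepsilon=\varepsilon_0/(2K^2)$.
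\end{proof}

\section{Conclusions}

Every point of our galleries is joined to the $x$-axis by a vertical segment inside the gallery. So both theorems hold for \emph{double histograms}, which consist of two histograms on opposite sides of a common base. This contrasts with the linear-time algorithm of \cite{Daescu} for monotone polygons in which one chain is a single edge.

The constant $\varepsilon$ is inherited from \cite{StadePCP} and is very small. We do not know the best approximation factor for monotone polygons, either in deterministic or in nondeterministic polynomial time.

Two features of the construction leave further questions open. Our coordinates have polynomially many bits but exponential magnitude, so we do not obtain hardness for polyominoes given cell by cell. Our guards also stand in the interior, so we say nothing about the variant in which guards on the boundary must see the whole of a monotone or orthogonal polygon.

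\end{document}
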